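\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{foliation}{Foliation}

\begin{document}

\title[Blowup rate control for Jang's equation]{A short proof of the blowup rate control for solutions of Jang's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~Yu's theorem that a solution of Jang's equation which blows up at a strictly stable MOTS $\Sigma$ equals $-\frac{1}{\sqrt\lambda}\log\tau$ up to a bounded function. Here $\tau$ is the distance to $\Sigma$ and $\lambda$ is the principal eigenvalue of the stability operator. Both sharp barrier inequalities follow from one calculation, in which an explicit logarithmic function is translated off the horizon. We also derive Yu's estimate that the gradient is of order $\tau^{-1}$.
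\end{abstract}

\maketitle

\section{Acknowledgement}

The theorems proved here are due to W.~Yu \cite{yu}. Our contribution is a shorter argument. The foliation by the principal eigenfunction and the use of barriers constant on its leaves come from J.~Metzger \cite{metzger}. The linear correction term in our barriers is Yu's, and Yu also uses the translated function $-\log(s-\epsilon)$ in a preliminary step. Lower barriers that are finite at the horizon appear in the work of Q.~Han and M.~Khuri \cite{han}. Translating a barrier in the distance variable is a classical device for boundary blowup problems, see for instance \cite{ll}.

\section{Preliminary and Main Results}\label{prelim}

This paper concerns the rate at which a solution of Jang's equation tends to infinity at a strictly stable marginally outer trapped surface (MOTS). Section \ref{existing} compares our argument with earlier ones. The main theorem is proved in Section \ref{barrier}, and the gradient estimates are deduced in Section \ref{gradient}.

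Let $(\M,g,k)$ be a smooth three-dimensional initial data set with boundary. No energy condition or asymptotic condition is imposed. Jang's equation \cite{jang} is
\begin{equation}\label{jang}
\J[f]:=\HH[f]-\PP[f]=0,
\end{equation}
where
\[
\HH[f]=\dv\frac{\nabla f}{\sqrt{1+|\nabla f|^2}},\qquad
\PP[f]=\tr_g k-\frac{k(\nabla f,\nabla f)}{1+|\nabla f|^2}.
\]

The outer expansion of a surface with unit normal $\nu$ and mean curvature $H=\dv\nu$ is $\theta^+=H+\tr_gk-k(\nu,\nu)$. Let $\Sigma$ be a compact connected component of $\partial\M$, with $\nu$ pointing into $\M$. We assume that $\Sigma$ is a MOTS, that is, $\theta^+=0$ on $\Sigma$. Under a variation of $\Sigma$ with initial velocity $h\nu$, the first variation of $\theta^+$ is $L_\Sigma h$, where $L_\Sigma$ is the stability operator. It has a real principal eigenvalue $\lambda$ with a positive eigenfunction $\beta$ \cite[Lemma 4.1]{stable}, normalized by $\min_\Sigma\beta=1$. We assume throughout that $\Sigma$ is \emph{strictly stable}, that is, $\lambda>0$.

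\begin{foliation}
Fix any smooth embedding $\Psi:\Sigma\times[0,\bar s]\to\M$ such that
\[
\Psi(p,0)=p,\qquad \partial_s\Psi(p,0)=\beta(p)\nu(p).
\]
We use $(p,s)$ as coordinates, and put $\Sigma_s=\Psi(\Sigma\times\{s\})$ and $U_s=\Psi(\Sigma\times(0,s])$.
\end{foliation}

One example is $\Psi(p,s)=\exp_p(s\beta\nu)$ with $\bar s$ small. Foliation B of \cite{yu}, which prescribes the velocity of every leaf and not only the first, is also covered.

A \emph{blowup solution} is a $C^2$ solution $f$ of \eqref{jang} on $U_{\bar s}$ with $f\to+\infty$ as $s\to0$. For a solution given on some other neighborhood of $\Sigma$, we first decrease $\bar s$ so that this neighborhood contains $U_{\bar s}$. A constant is called \emph{geometric} if it depends only on $\Psi$ and on $(g,k)$ over the closure of $U_{\bar s}$. In particular it does not depend on $f$. We write $\tau$ for the distance to $\Sigma$.

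The main theorem is \cite[Theorem 2.1]{yu}.

\begin{theorem}\label{thm1}
There are positive geometric constants $a$, $s_0$, $\tau_0$ such that every blowup solution $f$ has the following properties.
\begin{enumerate}
\item For $0<s\le s_1\le s_0$,
\begin{equation}\label{control}
\begin{split}
f(\cdot,s)&\le-\frac1{\sqrt\lambda}\log\frac{s}{s_1}+\sup_{\Sigma_{s_1}}f-a(s-s_1),\\
f(\cdot,s)&\ge-\frac1{\sqrt\lambda}\log\frac{s}{s_1}+\inf_{\Sigma_{s_1}}f+a(s-s_1).
\end{split}
\end{equation}
\item The function $f+\frac1{\sqrt\lambda}\log\tau$ is bounded on $\{0<\tau\le\tau_0\}$.
\item If $0<s\le s_0$ and $f(\cdot,s)$ has its maximum at $p_1$ and its minimum at $p_2$, then
\[
|\partial_sf(p_1,s)|\le\frac1{\sqrt\lambda\,s}+a,\qquad
|\partial_sf(p_2,s)|\ge\frac1{\sqrt\lambda\,s}-a .
\]
\end{enumerate}
\end{theorem}

The second result is the gradient estimate \cite[Theorem 2.4]{yu}. In it, $z$ is the vertical coordinate of $\M\times\R$, and $D$ is the connection of the cylinder $\Sigma\times\R$.

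\begin{theorem}\label{thm2}
For each blowup solution $f$ there are positive constants $\bar z,s_2,C_1,C_2,C_3$ with the following properties.
\begin{enumerate}
\item In $U_{s_0}\times[\bar z,\infty)$ the graph of $f$ is given by $s=u(p,z)$, where $u$ is a smooth function on $\Sigma\times[\bar z,\infty)$ and
\begin{gather*}
u+|Du|+|D^2u|\le C_1e^{-\sqrt\lambda z},\\
u\ge C_2e^{-\sqrt\lambda z},\qquad -\partial_zu\ge C_3e^{-\sqrt\lambda z}.
\end{gather*}
\item On $U_{s_2}$,
\[
\frac{C_2}{C_1s}\le-\partial_sf\le\frac{C_1}{C_3s},\qquad
|\nabla^{\Sigma_s}f|\le\frac{\sqrt2\,C_1}{C_3}\le\frac{\sqrt2\,C_1^2}{C_2C_3}.
\]
\end{enumerate}
\end{theorem}

We do not revisit the application to a Penrose-like inequality given in \cite{yu}.

\section{Introduction and Review of Existing Results}\label{existing}

R.~Schoen and S.-T.~Yau \cite{yau} showed that the solutions of Jang's equation which they construct become infinite only along apparent horizons, where the graph approaches a cylinder. Metzger \cite{metzger} produced a solution that blows up at an outermost MOTS. In the strictly stable case he bounded it above by $-c\log\tau+O(1)$ for every $c>1/\sqrt\lambda$. Han and Khuri \cite{han} obtained logarithmic bounds on both sides, without identifying the coefficient.

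Yu's proof of the sharp result for arbitrary blowup solutions has three stages \cite[Section 4]{yu}. First, the functions $-\log(s-\epsilon)$ are shown to be supersolutions on intervals whose length is proportional to $\epsilon$. An iteration over infinitely many such intervals gives a rough bound $f\le-c\log s+C$. Second, the rough bound allows comparison with supersolutions of slope $a-\lambda^{-1/2}s^{-\gamma}$, $\gamma>1$. Third, subsolutions of the same form are built for $\gamma<1$. The last two stages need expansions that are uniform as $\gamma\to1$.

We replace all three stages by one observation. For a function of $s$ with slope $-1/w$, Jang's operator is a positive multiple of $ww'-\lambda s$, up to quadratic errors. For $-\lambda^{-1/2}\log(s\mp\epsilon)$ this expression is the constant $\mp\lambda\epsilon$. The errors are $O(\epsilon^2)+O((s\mp\epsilon)^2)$. The constant dominates the first error, and a linear term in the barrier absorbs the second. So the translated functions are barriers on a collar whose width does not depend on $\epsilon$. They can be compared with $f$ immediately, because the upper one is infinite where $f$ is finite, and the lower one is finite where $f$ is infinite.

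This argument uses only calculus. It gives parts (1) and (2) of Theorem \ref{thm1}, together with the signed inequalities \eqref{signed} below, which are what the proof in \cite{yu} establishes for part (3). To obtain the absolute value at $p_1$, one must also exclude a large positive $\partial_sf$. We supply this step in Section \ref{sign}. That step and Theorem \ref{thm2} are the only places where we use the curvature estimate of Schoen and Yau, in the following form.

\begin{theorem}[{\cite[Proposition 2]{yau}}]\label{curv}
Over $U_{\bar s/2}$, the second fundamental form of the graph of a blowup solution in $\M\times\R$ is bounded by a geometric constant.
\end{theorem}

The estimate is formulated in \cite{yau} for graphs over the whole manifold, but it is proved inside a ball of fixed radius in $\M\times\R$. It applies here after $(g,k)$ is extended smoothly across $\Sigma$. Indeed, since $f\to+\infty$, the part of such a ball on or above the graph stays away from $\Sigma\times\R$. So the graph has no boundary in the ball, and the divergence theorem on that part gives the local volume bound used in the proof. Curvature estimates up to the blowup boundary are used in the same way in \cite[proof of Proposition 3.1]{jek} and \cite[Section 5]{yu}.

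\section{Barriers Construction}\label{barrier}

In this section we prove Theorem \ref{thm1}. Put $\ell=|\nabla s|^{-1}$ and $\nu=\ell\nabla s$, and let $H$ and $\theta^+$ refer to the leaves $\Sigma_s$. These quantities are smooth up to $\Sigma$. On $\Sigma$ we have $\ell=\beta$, $\theta^+=0$ and $\partial_s\theta^+=L_\Sigma\beta=\lambda\beta$. Hence
\begin{equation}\label{theta}
\theta^+=\lambda\ell s+O(s^2).
\end{equation}

\subsection{Expansion of Jang's Operator}

\begin{lemma}\label{expansion}
There is a geometric constant $K>0$ with the following property. If $v$ is a function of $s$ with $v'=-1/w$, where $w>0$ and $|ww'|\le1$, then
\[
\big|\ell^{-1}\J[v]-(ww'-\lambda s)\big|\le K(s^2+w^2).
\]
\end{lemma}

\begin{proof}
Put $\sigma=(1+\ell^2w^2)^{-1/2}$. Then $\nabla v/\sqrt{1+|\nabla v|^2}=-\sigma\nu$. Since $\nu(s)=1/\ell$,
\[
\HH[v]=-\sigma H+\sigma^3\ell w\big(w'+w\,\nu(\ell)\big),\qquad
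\PP[v]=\tr_gk-\sigma^2k(\nu,\nu).
\]
Subtracting,
\[
\J[v]=-\theta^++\sigma^3\ell ww'+\sigma^3\ell w^2\nu(\ell)+(1-\sigma)H-(1-\sigma^2)k(\nu,\nu).
\]
Now use \eqref{theta} and the bounds $0\le1-\sigma^j\le2\ell^2w^2$ for $j=1,2,3$.
\end{proof}

\subsection{Super and Sub Estimates}

Define
\[
a=(2+4\lambda)K\lambda^{-3/2},\qquad
s_0=\min\Big\{\bar s,\ \frac1{4a\sqrt\lambda},\ \frac1{16\lambda},\ \frac{\lambda}{2K}\Big\},
\]
and
\[
\phi_\pm(t)=-\frac1{\sqrt\lambda}\log t\mp at .
\]

\begin{lemma}\label{barriers}
Let $0<\epsilon<s_0$ and $v_\pm=\phi_\pm(s\mp\epsilon)$. Then $\J[v_+]<0$ for $\epsilon<s\le s_0$, and $\J[v_-]>0$ for $0<s\le s_0$.
\end{lemma}

\begin{proof}
Put $t=s\mp\epsilon\in(0,2s_0)$ and $x=a\sqrt\lambda\,t\in(0,\frac12)$. Then $v_\pm'=-1/w$ with
\[
w=\frac{\sqrt\lambda\,t}{1\pm x},\qquad ww'=\frac{\lambda t}{(1\pm x)^3}\in(0,1).
\]
For $0<x<\frac12$ we have $(1+x)^{-3}\le1-x$ and $(1-x)^{-3}\ge1+x$. Therefore
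\[
\pm(\lambda s-ww')=\lambda\epsilon\pm(\lambda t-ww')\ge\lambda\epsilon+\lambda tx=\lambda\epsilon+(2+4\lambda)Kt^2 .
\]
On the other hand $s^2+w^2\le2\epsilon^2+(2+4\lambda)t^2$. Lemma \ref{expansion} now gives
\[
\mp\,\ell^{-1}\J[v_\pm]\ge\lambda\epsilon-2K\epsilon^2>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{comparison}
If $f$ is a blowup solution and $0<s\le s_1\le s_0$, then
\[
\inf_{\Sigma_{s_1}}f-\phi_-(s_1)\le f(\cdot,s)-\phi_-(s),\qquad
f(\cdot,s)-\phi_+(s)\le\sup_{\Sigma_{s_1}}f-\phi_+(s_1).
\]
\end{proposition}

\begin{proof}
Let $0<\epsilon<s_1$. The function $f-v_+$ tends to $-\infty$ as $s\downarrow\epsilon$, so it attains a maximum on $\{\epsilon<s\le s_1\}$. At an interior maximum we would have $\nabla f=\nabla v_+$ and $\nabla^2f\le\nabla^2v_+$. By ellipticity this gives $0=\J[f]\le\J[v_+]<0$, which is impossible. So the maximum is attained on $\Sigma_{s_1}$.

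Likewise $f-v_-$ tends to $+\infty$ as $s\downarrow0$, so it attains a minimum on $\{0<s\le s_1\}$. An interior minimum would give $0=\J[f]\ge\J[v_-]>0$. So the minimum is attained on $\Sigma_{s_1}$. Letting $\epsilon\to0$ proves both inequalities.
\end{proof}

These two inequalities are \eqref{control}, so part (1) of Theorem \ref{thm1} holds. Part (2) follows by taking $s_1=s_0$, since $s/\tau$ lies between positive constants near $\Sigma$.

Next let $p_1$ and $p_2$ be maximum and minimum points of $f(\cdot,s_1)$. By Proposition \ref{comparison}, $f(p_1,\cdot)-\phi_+$ takes its largest value on $(0,s_1]$ at $s_1$, and $f(p_2,\cdot)-\phi_-$ takes its smallest value there. Differentiating at $s_1$ gives
\begin{equation}\label{signed}
-\partial_sf(p_1,s_1)\le\frac1{\sqrt\lambda\,s_1}+a,\qquad
-\partial_sf(p_2,s_1)\ge\frac1{\sqrt\lambda\,s_1}-a .
\end{equation}

\begin{remark}
Nothing in this section has so far used the dimension of $\M$.
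\end{remark}

\subsection{Sign of the Derivative}\label{sign}

Part (3) of Theorem \ref{thm1} follows from \eqref{signed} once we know that $\partial_sf<0$. Let $N$ be the graph of $f$, and let $\overline\nabla$ denote its induced connection.

\begin{lemma}\label{negative}
There is a geometric constant $C$ such that, after $s_0$ is replaced by a smaller geometric constant,
\[
|\overline\nabla s|\le C\sqrt s\quad\text{and}\quad\partial_sf<0\qquad\text{over }U_{s_0}.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{curv}, $|\overline\nabla s|$ and $|\overline\nabla{}^2s|$ are at most a geometric constant $C'$ on $N\cap\{s\le\bar s/2\}$. Since $f$ blows up, the part of this set between any two finite heights is compact. Hence a unit speed geodesic of $N$ starting at a point $X$ with $s(X)\le\bar s/4$ exists, and stays in this set, up to time $\delta=\bar s/(4C')$. The function $s$ is positive along it. Starting in the direction of steepest descent of $s$, Taylor's formula gives
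\[
0<s(X)-r|\overline\nabla s(X)|+C'r^2\qquad(0<r\le\delta).
\]
If also $s(X)\le\delta^2$, we take $r=\sqrt{s(X)}$ and obtain the first claim with $C=1+C'$.

Where $\partial_sf=0$, the horizontal vector $\partial_s\Psi$ is tangent to $N$, so
\[
1=ds(\partial_s\Psi)\le C\sqrt s\,|\partial_s\Psi|.
\]
This is impossible for $s\le s_0$ if $s_0$ is small. Thus $\partial_sf(p,\cdot)$ has a fixed sign on $(0,s_0]$, and the sign is negative because $f(p,s)\to+\infty$ as $s\to0$.
\end{proof}

This completes the proof of Theorem \ref{thm1}.

\section{Gradient Estimates}\label{gradient}

In this section we deduce Theorem \ref{thm2}. As in \cite{metzger} and \cite{yu}, the derivatives are bounded above by Schauder estimates, and as in \cite{yu} the lower bound comes from a Harnack inequality.

By elliptic regularity $f$ is smooth. By Lemma \ref{negative}, for $z>\sup_{\Sigma_{s_0}}f$ the equation $f(p,s)=z$ has exactly one solution $s=u(p,z)$ in $(0,s_0)$. The function $u$ is smooth and $\partial_zu<0$. Taking $s_1=s_0$ in \eqref{control} gives positive constants $C_0$ and $C_2$ with
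\begin{equation}\label{c0}
C_2e^{-\sqrt\lambda z}\le u\le C_0e^{-\sqrt\lambda z}.
\end{equation}

\subsection{$C^2$ Bound}

A unit vector $\xi$ tangent to $\Sigma\times\R$ lifts to a tangent vector of $N$ on which $ds$ equals $Du(\xi)$, and whose length is at most a constant times $1+|Du(\xi)|$. So Lemma \ref{negative} gives $|Du|\le C''\sqrt u\,(1+|Du|)$ for a constant $C''$. Thus $|Du|\le1$ for large $z$, and Theorem \ref{curv} then bounds $D^2u$.

Equation \eqref{jang} says that $H_N+\tr_Nk=0$, where the mean curvature $H_N$ is taken with respect to the upward normal and $k$ is extended trivially to $\M\times\R$. This normal points into $\{s>u\}$, because $\partial_sf<0$. In terms of $u$ the equation takes the form
\begin{equation}\label{sideways}
a^{ij}(p,u,Du)D_iD_ju+b(p,u,Du)=0,
\end{equation}
with $(a^{ij})$ positive definite and with smooth coefficients independent of $z$. Since $\Sigma$ is a MOTS, $b(p,0,0)=0$. Hence $b=b^iD_iu+cu$, where $b^i$ and $c$ are smooth functions of $(p,u,Du)$.

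For large $z$, then, $u$ solves a homogeneous, uniformly elliptic linear equation whose coefficients are bounded and uniformly Lipschitz. The interior Schauder estimate \cite[Theorem 6.2]{gt} bounds $|Du|+|D^2u|$ at height $z$ by a fixed multiple of $\sup_{\Sigma\times[z-1,z+1]}u$. With \eqref{c0}, this gives
\[
u+|Du|+|D^2u|\le C_1e^{-\sqrt\lambda z}.
\]

\subsection{Gradient Estimate}

Differentiate \eqref{sideways} in $z$. The positive function $h=-\partial_zu$ solves a homogeneous linear equation with the same Lipschitz leading coefficients and with bounded lower order coefficients. Fix $T>0$ with $C_0e^{-\sqrt\lambda T}\le C_2/2$. Since $\Sigma$ is compact and connected, the Harnack inequality \cite[Theorem 8.20]{gt} gives a constant $\Lambda$ such that $\sup h\le\Lambda\inf h$ on $\Sigma\times[z,z+T]$ for all large $z$. By \eqref{c0},
\[
\Lambda T\,h(p,z)\ge\int_z^{z+T}h(p,\zeta)\,d\zeta=u(p,z)-u(p,z+T)\ge\tfrac12C_2e^{-\sqrt\lambda z}.
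\]
This proves part (1) of Theorem \ref{thm2}, with $C_3=C_2/(2\Lambda T)$ and $\bar z$ large.

Finally, choose $s_2$ so small that $f\ge\bar z$ on $U_{s_2}$, and that for $s\le s_2$ the metric of $\Sigma_s$, pulled back by $\Psi$, is at least half the metric of $\Sigma$. Differentiating $f(p,u(p,z))=z$ gives $-\partial_sf=1/h$ and $d_pf=d_pu/h$. By part (1), at $s=u(p,z)$ we have
\[
\frac{C_3}{C_1}\,s\le h\le\frac{C_1}{C_2}\,s,\qquad |d_pu|\le\frac{C_1}{C_3}\,h .
\]
Together with $C_2\le C_1$, these give part (2), and Theorem \ref{thm2} is proved.

\end{document}
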